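\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\zero}{\mathbf{0}}

\title{Salary and Bonus:\\ A Short Proof for Incomplete Information VCG Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In common agency, several principals with private values pay one agent whose
action they cannot see. Alon, Lavi, Shamash and Talgam-Cohen proved that one can
decide in polynomial time whether a setting has an incomplete information VCG
contract with individual rationality and limited liability, and that the payments
of such a contract can then be computed in polynomial time.

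We give a short, self-contained proof. We write the agent's total pay as a salary
plus a bonus of mean zero, and optimize the two parts separately. This gives one
contract, defined in every setting, that maximizes the agent's worst-case pay at
every bid profile. It has limited liability if any of its competitors does, so
existence is decided by searching it for a negative payment.
\end{abstract}

\section{Introduction}

{\bf Common agency.}
In the model of Bernheim and Whinston~\cite{BW}, one agent works for several
principals. He takes a costly hidden action, and they pay him according to the
random outcome it produces. When the principals' values are private, a contract
must both elicit those values and steer the agent. See~\cite{DFT} for background
on algorithmic contract theory, and~\cite{BPS} for a recent model in which the
principals cooperate.

\medskip\noindent
{\bf VCG contracts.}
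Lavi and Shamash~\cite{LS} introduced VCG contracts for observable actions. Alon,
Lavi, Shamash and Talgam-Cohen~\cite{ALST} extended them to hidden actions under
the name \emph{incomplete information VCG} (IIVCG). These contracts are truthful
and maximize welfare. One also wants principals not to lose in expectation
(\emph{individual rationality}, IR) and payments never to be negative
(\emph{limited liability}, LL). Some settings do not allow both. The main theorem
of~\cite{ALST} recognizes the settings that do, and supplies a contract for them,
in polynomial time.\footnote{These are Theorems~5 and~6 of the May 2021 arXiv
version, to which all our numbering and comparisons refer. Of the journal
version~\cite{ATLS} we have consulted only the abstract. We know of no other proof.}

\subsection{The Known Proof and a Shorter Route}

{\bf The known proof.}
The argument in~\cite{ALST} begins with a structure lemma describing the
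outcome-by-outcome payments of all IIVCG contracts. It then bounds expected
payments from above using IR and from below using LL. Under the hypothesis that
the bounds are compatible, it builds a contract through the structure lemma, with
an auxiliary linear program dividing the incentives among the principals. To test
the hypothesis, it minimizes over regions of bids that need not be closed, using a
constant tied to the bit precision, and runs the payment algorithm at each
minimizer.

\medskip\noindent
{\bf One extremal contract.}
We construct the contract first, under no hypothesis. Call the agent's expected
pay his \emph{salary}, and the deviation from it his \emph{bonus}. The principals
care only about expected payments, while the agent's choice depends only on the
bonus. So we take the largest salary that IR allows, add the bonus with the best
worst case, and charge each principal a non-negative fraction of the sum. One
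inequality compares this contract with all others. The structure lemma, the
auxiliary program and the precision constant are not needed.

\medskip\noindent
{\bf Earlier ideas.}
Deciding existence by testing one extremal VCG mechanism, built from the worst-off
types, is the method of Krishna and Perry~\cite{KP}; see also~\cite{MM,Wil}. Our
bonus is a recentered minimum-payment contract, whose computation goes back to
Grossman and Hart~\cite{GH}. The functions $H^\ell$ below and their linear program
appear in~\cite{ALST}, and our existence test is an exact form of the test there
(Remark~\ref{rem:orig}). Our contribution is the shorter argument and the extremal
property on which it rests.

\subsection{Our Results}

\begin{theorem*}[Main result, see Theorems~\ref{thm:contract} and~\ref{thm:test}]
Every setting has a polynomial-time computable IR IIVCG contract that, among all
IR IIVCG contracts, maximizes the agent's worst-case pay at every bid profile. It
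is LL whenever some IR IIVCG contract is. Whether this happens can be decided in
polynomial time.
\end{theorem*}

The last two sentences, with the computability claim, are the main theorem
of~\cite{ALST}. The extremal property is an addition, and holds even when LL is out
of reach. Section~\ref{sec:main} contains the whole proof. It uses one outside
fact: rational linear programs can be solved in polynomial time, and a feasible
linear program with bounded objective attains its optimum~\cite{Sch}.
Section~\ref{sec:remarks} and the appendices treat variants of the statement.

\section{Model and Preliminaries}\label{sec:model}

\noindent{\bf Settings.}
There are $n$ principals, $m$ outcomes and a finite set $\A$ of actions. Action
$a$ costs the agent $\psi(a)$ and draws an outcome from the probability vector
$F_a\in\mathbb{R}^m$. Principal $\ell$ has a private valuation $v^\ell$ in a
nonempty polyhedron $\V^\ell\subseteq\mathbb{R}^m_{\ge0}$, given by linear
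inequalities and possibly unbounded. Inputs to algorithms are rational. Put
$\V=\prod_\ell\V^\ell$. For a bid profile $b$, the \emph{declared welfare} of
action $a$ and its maximum are
\[
W_a(b)=F_a\cdot\sum_\ell b^\ell-\psi(a),\qquad W(b)=\max_{a\in\A}W_a(b).
\]
We write $(b^{-\ell},y)$ for $b$ with $b^\ell$ replaced by $y$. For a vector $y$,
$\min y$ is its smallest entry, and adding a number to $y$ adds it to every entry.

\medskip\noindent{\bf Contracts.}
A contract $t$ assigns to each $b\in\V$ vectors $t^1(b),\dots,t^n(b)\in\mathbb{R}^m$,
listing what each principal pays the agent at each outcome. The \emph{total pay}
is $T(b)=\sum_\ell t^\ell(b)$. A \emph{best response} to a vector $y$ is an action
maximizing $F_a\cdot y-\psi(a)$. The agent takes a best response $x^*(b)$ to
$T(b)$, and principal $\ell$ gets expected utility
$F_{x^*(b)}\cdot(v^\ell-t^\ell(b))$.

\medskip\noindent{\bf Ties.}
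Fix any priority order on $\A$; in~\cite{ALST}, costlier actions come first. Let
$a^*(b)$ be the first action maximizing $W_a(b)$. The agent breaks ties by
declared welfare and then by priority. Thus $x^*(b)=a^*(b)$ exactly when $a^*(b)$
is a best response to $T(b)$. Appendix~\ref{app:ties} covers the convention in
which the contract may induce any welfare maximizer.

\medskip\noindent{\bf Design objectives.}
A contract is \emph{truthful} if bidding $v^\ell$ maximizes principal $\ell$'s
expected utility, for all $\ell$, $v^\ell$ and $b^{-\ell}$. It is \emph{IR} if the
expected utility of that bid is always non-negative. It is \emph{LL} if
$t^\ell(b)\ge\zero$ for all $\ell$ and $b$.

\begin{definition}[\cite{ALST}]\label{def:iivcg}
A contract is \emph{IIVCG} if there are real functions $h^1,\dots,h^n$ such that
for every $b\in\V$ the agent takes the action $a=a^*(b)$, and
\begin{equation}\label{eq:groves}
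F_a\cdot t^\ell(b)=h^\ell(b^{-\ell})-W_a(b^{-\ell},\zero)\qquad\text{for all }\ell .
\end{equation}
\end{definition}

\section{Salary-and-Bonus IIVCG}\label{sec:main}

In this section we define the contract, state the two theorems, and prove them.

\medskip\noindent{\bf The salary.}
For $b\in\V$, let
\[
H^\ell(b^{-\ell})=\min_{v^\ell\in\V^\ell}W(b^{-\ell},v^\ell),\qquad
p^\ell(b)=H^\ell(b^{-\ell})-W_{a^*(b)}(b^{-\ell},\zero),\qquad
P(b)=\sum_\ell p^\ell(b).
\]
Finding $H^\ell(b^{-\ell})$ is a linear program: minimize the number $\eta^\ell$
subject to
\begin{equation}\label{eq:H}
v^\ell\in\V^\ell,\qquad \eta^\ell\ge W_j(b^{-\ell},v^\ell)\quad\text{for all }j\in\A .
\end{equation}
Valuations are non-negative, so every feasible $\eta^\ell$ is at least
$W_{a^*(b)}(b^{-\ell},\zero)$. Hence the minimum exists and $p^\ell(b)\ge0$.

\medskip\noindent{\bf The bonus.}
A \emph{bonus for $a$} is a vector $z$ such that $F_a\cdot z=0$ and $a$ is a best
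response to $z$. Adding a constant to a vector does not change its best responses,
so
\begin{equation}\label{eq:center}
\text{if $a$ is a best response to $y$, then $y-F_a\cdot y$ is a bonus for $a$.}
\end{equation}
Taking $y=\sum_\ell b^\ell$ shows that $a^*(b)$ always has a bonus. For each
action $a$ that has a bonus, fix one, $z_a$, with the largest smallest entry. This
too is a linear program: maximize $\beta$ over bonuses $z$ whose entries are all
at least $\beta$. It is bounded because $\beta\le F_a\cdot z=0$.

\begin{definition}
The \emph{salary-and-bonus contract} $t_*$ has total pay and individual payments
\[
T_*(b)=P(b)+z_{a^*(b)},\qquad t_*^\ell(b)=\theta^\ell(b)\,T_*(b),
\]
where $\theta^\ell(b)=p^\ell(b)/P(b)$ if $P(b)>0$, and $\theta^\ell(b)=1/n$ otherwise.
\end{definition}

In both cases the shares $\theta^\ell(b)$ are non-negative, sum to $1$, and
satisfy $\theta^\ell(b)P(b)=p^\ell(b)$.

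\begin{theorem}\label{thm:contract}
In every setting, $t_*$ is IIVCG, truthful and IR, and its payments are computable
in polynomial time. Every IR IIVCG contract $t$ satisfies
\begin{equation}\label{eq:extremal}
\min T(b)\le\min T_*(b)\qquad\text{for all }b\in\V .
\end{equation}
If some IR IIVCG contract is LL, then so is $t_*$.
\end{theorem}

\begin{theorem}\label{thm:test}
One can decide in polynomial time whether a setting has an IIVCG contract that is
both LL and IR.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:contract}}

We start with the usual argument of Groves~\cite{Gro}. In an IIVCG contract, a
principal with valuation $v^\ell$ who bids $b^\ell$ gets
$W_{a^*(b)}(b^{-\ell},v^\ell)-h^\ell(b^{-\ell})$. A truthful bid raises the first
term to its maximum, $W(b^{-\ell},v^\ell)$. So the contract is truthful, and
\begin{equation}\label{eq:IR}
\text{it is IR if and only if $h^\ell\le H^\ell$ for all $\ell$.}
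\end{equation}

Fix $b$ and let $a=a^*(b)$. Under $t_*$ the agent receives a constant plus a bonus
for $a$, so he takes $a$. The bonus has mean zero, so principal $\ell$ pays
$\theta^\ell(b)P(b)=p^\ell(b)$ in expectation. This is~\eqref{eq:groves} with
$h^\ell=H^\ell$. Hence $t_*$ is IIVCG, truthful and IR. Computing $t_*(b)$ takes
$n+1$ linear programs of polynomial size.

Now let $t$ be any IR IIVCG contract, and write $T=T(b)$. Its salary $F_a\cdot T$
is at most $P(b)$, by~\eqref{eq:groves} and~\eqref{eq:IR}. The remainder
$T-F_a\cdot T$ is a bonus for $a$, by~\eqref{eq:center}. Therefore
\[
\min T\;=\;F_a\cdot T+\min\,(T-F_a\cdot T)\;\le\;P(b)+\min z_a\;=\;\min T_*(b).
\]
If $t$ is LL, the left side is non-negative. Then $T_*(b)\ge\zero$, and so is each
of its shares $t_*^\ell(b)$. \qed

\subsection{Proof of Theorem~\ref{thm:test}}

If $T_*(b)\ge\zero$ for all $b$, then $t_*$ has all the required properties.
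Otherwise, by~\eqref{eq:extremal}, no IR IIVCG contract is LL. So it suffices to
search for a profile $b$ with $\min T_*(b)<0$.

For each action $a$ that has a bonus, compute the number $\min z_a$. Consider the
linear system in the unknowns $b\in\V$, $v\in\V$ and $\eta\in\mathbb{R}^n$ that
consists of~\eqref{eq:H} for every $\ell$, together with
\begin{gather}
W_a(b)>W_j(b)\ \text{ for $j$ before $a$},\qquad
W_a(b)\ge W_j(b)\ \text{ for $j$ after $a$},\label{eq:region}\\
\sum_\ell\bigl(\eta^\ell-W_a(b^{-\ell},\zero)\bigr)+\min z_a<0.\label{eq:negative}
\end{gather}
Line~\eqref{eq:region} says that $a=a^*(b)$. For fixed $b$, the
constraints~\eqref{eq:H} let each $\eta^\ell$ independently go down to
$H^\ell(b^{-\ell})$ and no further. The least possible left side
of~\eqref{eq:negative} is then $P(b)+\min z_a=\min T_*(b)$. So the profile we seek
exists if and only if one of these systems, at most $|\A|$ in number, is solvable.

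To test a system, replace each strict inequality $x>y$ by $x\ge y+\delta$, and
maximize the new variable $\delta$ subject to $\delta\le1$. The system is solvable
exactly when this linear program is feasible with a positive optimum. \qed

\section{An Example and the Scope of the Results}\label{sec:remarks}

\begin{example}\label{ex}
Take one principal and two actions, with $F_1=(\frac12,\frac12)$, $\psi(1)=0$,
$F_2=(0,1)$ and $\psi(2)=1$. Then $z_1=\zero$ and $z_2=(-2,0)$. So $\min T_*(b)$
equals $H^1\ge0$ when $a^*(b)=1$, and $H^1-1$ when $a^*(b)=2$. On the domain
$[\alpha,4]^2$ with $0\le\alpha\le1$, we have $H^1=\alpha$, and action $2$ is the
only efficient action at the bid $(1,4)$. An IIVCG contract with LL and IR
therefore exists only for $\alpha=1$. This recovers the impossibility theorem
of~\cite{ALST}.
\end{example}

\begin{remark}[The original algorithms]\label{rem:orig}
Our proof also covers the particular payments used in~\cite{ALST}. Let $k_a$ be
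the least value of $F_a\cdot w$ over vectors $w\ge\zero$ to which $a$ is a best
response, and let $w$ attain it. Then $z=w-k_a$ is a bonus with $\min z\ge-k_a$.
Conversely, $z_a-\min z_a$ is such a vector, and has mean $-\min z_a$. Hence
$\min z_a=-k_a$.

So our test asks whether $k_{a^*(b)}\le P(b)$ for all $b$, which is the condition
checked by their Algorithm~2. When it holds, their Algorithm~1 charges
$p^\ell(b)+x_\ell z$ at $a=a^*(b)$, for weights $x_\ell\ge0$ that sum to $1$ and
satisfy $x_\ell k_a\le p^\ell(b)$. The shares $\theta^\ell(b)$ are one such choice.
For every choice, the payments are non-negative, have means $p^\ell(b)$, and total
a constant plus a bonus. As in the proof of Theorem~\ref{thm:contract}, they form
an IR IIVCG contract.
\end{remark}

\begin{remark}[Aggregate LL]
Inequality~\eqref{eq:extremal} involves only total pay. Thus $t_*$ is LL as soon
as some IR IIVCG contract has non-negative total pay.
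\end{remark}

\begin{remark}[Other domains]
Running time aside, Theorem~\ref{thm:contract} holds for arbitrary nonempty
domains in $\mathbb{R}^m_{\ge0}$, with an infimum defining $H^\ell$. The running
times are for explicit polyhedra, as are those proved in~\cite{ALST}. That paper
also mentions convex domains given by membership oracles. With such an oracle
alone, exact decision is impossible: in Example~\ref{ex}, finitely many queries
cannot distinguish $\alpha=1$ from every $\alpha<1$.
\end{remark}

\appendix

\section{Letting the Contract Break Ties}\label{app:ties}

The algorithms of~\cite{ALST} use a fixed rule $a^*$, as we did. Their model can
also be read as allowing the agent to take any welfare maximizer. Call a contract
\emph{weakly IIVCG} if $x^*(b)$ always maximizes declared welfare
and~\eqref{eq:groves} holds with $a=x^*(b)$.

The two readings differ. Take the actions of Example~\ref{ex} and the domain
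$\{0\}\times[0,2]$. The zero contract is weakly IIVCG, LL and IR. But if the tie at
$(0,2)$ must go to the costlier action, then $\min T_*=-1$ there. The same contract
and test handle the weak reading once the actions are suitably ordered.

\begin{proposition}
Let $\sigma_a=\psi(a)+\min z_a$, with $\sigma_a=-\infty$ if $a$ has no bonus.
Define $a^*$ by ordering the actions by decreasing $\sigma_a$, and then by the
agent's priority. Then Theorems~\ref{thm:contract} and~\ref{thm:test} hold for
weakly IIVCG contracts.
\end{proposition}

\begin{proof}
The proof of truthfulness and of~\eqref{eq:IR} is unchanged, and the new order is
computable in polynomial time. Fix $b$ and let $a=a^*(b)$. Two points need checking.

First, the agent takes $a$ under $t_*$. Since $a$ is both a best response and a
welfare maximizer, so is his choice $x$. Hence $F_x\cdot z_a=\psi(x)-\psi(a)$, and
by~\eqref{eq:center} the vector $z_a+\psi(a)-\psi(x)$ is a bonus for $x$. This
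gives $\sigma_x\ge\sigma_a$. By the choice of $a$, equality holds and $x$ does not
precede $a$ in the agent's priority. So $x=a$.

Second, \eqref{eq:extremal} still holds. Let $t$ be IR and weakly IIVCG, and let
$x$ be the action it induces at $b$. Every welfare maximizer $j$ satisfies
$\sum_\ell W_j(b^{-\ell},\zero)=(n-1)W(b)-\psi(j)$. So by~\eqref{eq:groves}
and~\eqref{eq:IR}, the salary of $t$ is at most $P(b)+\psi(x)-\psi(a)$. Thus
\[
\min T(b)\le P(b)-\psi(a)+\sigma_x\le P(b)-\psi(a)+\sigma_a=\min T_*(b).
\]
The rest of both proofs applies verbatim, with the new order in~\eqref{eq:region}.
\end{proof}

\section{All Truthful Welfare-Maximizing Contracts}

The abstract of~\cite{ATLS} states the main theorem for all truthful,
welfare-maximizing contracts. This form follows from ours and from the uniqueness
theorem of~\cite{ALST}, which rests on Holmstr\"om~\cite{Hol}. For completeness we
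prove uniqueness by the standard telescoping argument.

\begin{proposition}
If $t$ is truthful and $x^*(b)$ always maximizes declared welfare, then there are
functions $h^\ell$ for which~\eqref{eq:groves} holds with $a=x^*(b)$.
\end{proposition}

\begin{proof}
Fix $\ell$ and $b^{-\ell}$. For $y\in\V^\ell$, let $f(y)=F_{x^*(b^{-\ell},y)}$ and
$\omega(y)=W(b^{-\ell},y)$, and let $u(y)$ be the utility of a truthful principal
with valuation $y$. Truthfulness and welfare maximization give, respectively,
\[
u(y)-u(y')\ge f(y')\cdot(y-y'),\qquad \omega(y)-\omega(y')\le f(y)\cdot(y-y').
\]
So $g=\omega-u$ satisfies $g(y)-g(y')\le(f(y)-f(y'))\cdot(y-y')$. Apply this to $N$
equal steps along the segment from $y'$ to $y$, which lies in $\V^\ell$, and add.
Both sides telescope, giving
\[
g(y)-g(y')\le(f(y)-f(y'))\cdot(y-y')/N .
\]
Letting $N\to\infty$ and exchanging $y$ and $y'$ shows that $g$ is a constant,
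which we call $h^\ell(b^{-\ell})$. The expected payment at the bid $y$ is
$f(y)\cdot y-u(y)=h^\ell(b^{-\ell})-W_a(b^{-\ell},\zero)$, where
$a=x^*(b^{-\ell},y)$.
\end{proof}

\end{document}
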